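# A short proof of the Riemannian Bieberbach estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontenele and Xavier extended Bieberbach's inequality to conformal embeddings of the disc in $\mathbb R^n$. Their estimate has two correction terms, one from the second fundamental form and one from a conformal attractor. We give a one-page proof. In a conformal coordinate where the attractor is radial, the Christoffel symbols cancel and the estimate becomes the classical inequality. The proof gives an exact identity, which also determines the case of equality.

## 1. The theorem

Let $D$ be the open unit disc, and let $\partial_z=\frac12(\partial_x-i\partial_y)$. For a surface $N\subset\mathbb R^n$, let $\nabla$ be its Levi-Civita connection and $\sigma$ its second fundamental form. For a vector field $X$ on $N$, write $\nabla X$ for the endomorphism $u\mapsto\nabla_uX$, and put $(\nabla^2X)(u,v)=(\nabla_v(\nabla X))(u)$. These objects are extended complex linearly, and $\|\cdot\|$ is the Hermitian norm on $\mathbb C^n$. A vector field is *conformal* if its local flow consists of conformal maps.

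**Theorem** (Fontenele–Xavier [4, Theorem 1.1]). *Let $N\subset\mathbb R^n$, $n\ge3$, be a smooth embedded topological disc, and let $f:(D,0)\to(N,p)$ be an injective smooth conformal immersion. Let $\mathfrak X$ be the family of smooth vector fields $X$ on $N$ such that*

*(i) $X$ is conformal, $X(p)=0$ and $(\nabla X)_p=-I$;*

*(ii) every positive orbit of $X$ tends to $p$.*

*Then $\mathfrak X$ is non-empty, and*

$$
\sup_{X\in\mathfrak X}\big\|f_{zz}(0)-\sigma\big(f_z(0),f_z(0)\big)+(\nabla^2X)_p\big(f_z(0),f_z(0)\big)\big\|\le4\,\|f_z(0)\|. \tag{1}
$$

### The previous proof

The only earlier proof I know is the original one in [4]. It has five parts and more than forty numbered formulas:

- The field $X$ is extended to a neighbourhood of $N$ in $\mathbb R^n$, using a global frame of the normal bundle.
- The first and second variational equations of the extended flow are solved (Lemma 2.1).
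- Bieberbach's inequality is turned into a comparison between two nested conformal embeddings (Lemma 2.2).
- That comparison is applied to $f(Rz)$ and its image under the flow at time $t$, and the limits $t\to\infty$ and $R\to1$ are taken (Lemma 2.3).
- The Euclidean Hessian of the extended field is expressed through $\nabla^2X$ and $\sigma$. This is a moving-frame computation involving the normal connection and the curvature tensor (Lemma 2.4).

### What is new

We replace all five parts by one change of coordinate. For each $X\in\mathfrak X$ we construct an injective holomorphic function $F:D\to\mathbb C$, with $F(0)=0$ and $F'(0)=1$, such that

$$
f_{zz}(0)-\sigma\big(f_z(0),f_z(0)\big)+(\nabla^2X)_p\big(f_z(0),f_z(0)\big)=F''(0)\,f_z(0). \tag{2}
$$

Thus (1) is exactly the classical inequality $|F''(0)|\le4$. The proof needs no ambient extension, variational equation, moving frame or passage to the limit. The ambient space enters only through the Gauss formula, which defines $\sigma$.

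The new points are identity (2) and the resulting proof of (1). The coordinate itself is the classical linearizing coordinate of Koenigs [5]. Its extension to a basin of attraction is a standard device; see Milnor [6, §6]. For flows on the disc, its differential equation appears in [2, Proposition 2.1], where the idea is credited to Siskakis. We construct the coordinate from scratch. The idea of combining the flow of $X$ with Bieberbach's inequality comes from [4], as does the argument that $\mathfrak X\neq\emptyset$.

### Results quoted

We quote two classical theorems. Both are also quoted in [4].

**Bieberbach's inequality** ([1]; [3, Theorem 2.2]). If $F:D\to\mathbb C$ is holomorphic and injective, with $F(0)=0$ and $F'(0)=1$, then $|F''(0)|\le4$. Equality holds exactly when $F(z)=z/(1-\lambda z)^2$ with $|\lambda|=1$.

**Uniformization.** A non-compact simply connected Riemannian surface is conformally diffeomorphic to $D$ or to $\mathbb C$.

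In the proof of the theorem, uniformization is used only to show that $\mathfrak X\ne\emptyset$.

## 2. Proof of the theorem

At a zero of a vector field, the Christoffel terms in its covariant derivative vanish. So when $X(p)=0$, the condition $(\nabla X)_p=-I$ says that the ordinary derivative of $X$ at $p$, in any chart, is $-I$.

Uniformization gives a conformal diffeomorphism $\phi$ of $N$ onto $D$ or $\mathbb C$, and we may take $\phi(p)=0$. The pull-back by $\phi$ of the radial field $\dot\zeta=-\zeta$ satisfies (i) and (ii). Hence $\mathfrak X\neq\emptyset$.

Now fix any $X\in\mathfrak X$, and let $\eta_t$ be its flow. By (ii), $\eta_t:N\to N$ is defined for all $t\ge0$. It is injective, like every flow map, and it is conformal by (i).

**Step 1. Near $p$ there is a conformal coordinate in which $X$ is radial.**

Use $z=f^{-1}$ as a conformal coordinate on the open set $f(D)\subset N$, and write $X$ there as $\dot z=h(z)$. The local flow maps are conformal and preserve orientation, so they are holomorphic. Differentiating $\partial_{\bar z}\eta_t=0$ at $t=0$ shows that $h$ is holomorphic. By (i), $h(z)=-z+O(z^2)$, so $1/h(z)+1/z$ has a removable singularity at $0$. Near $0$, put

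$$
w=z\exp\left(-\int_0^z\Big(\frac1{h(s)}+\frac1s\Big)\,ds\right).
$$

Then $w=z+O(z^2)$ and $w'/w=-1/h$. So $w$ is a conformal coordinate near $p$, and along orbits $\dot w=w'h=-w$. Let $B\subset N$ be a small coordinate disc $\{|w|<\varepsilon\}$ about $p$. For $t\ge0$ we get

$$
\eta_t(B)\subset B,\qquad w\circ\eta_t=e^{-t}w\quad\text{on }B. \tag{3}
$$

**Step 2. This coordinate extends injectively to all of $N$.**

For $t\ge 0$, the map

$$
K_t=e^t\,w\circ\eta_t
$$

is injective and conformal on the open set $B_t=\eta_t^{-1}(B)$. By (3), if $s\ge t$ then $B_s\supset B_t$ and $K_s=K_t$ on $B_t$. By (ii), the sets $B_t$ cover $N$. Hence the $K_t$ define a conformal map $K:N\to\mathbb C$ that extends $K_0=w$. It is injective, because any two points lie in a common $B_t$.

Put $F=K\circ f:D\to\mathbb C$. This map is injective and conformal, and near $0$ it equals $w(z)=z+O(z^2)$. It preserves orientation at $0$, and hence on the connected set $D$. So $F$ is holomorphic and injective, with $F(0)=0$ and $F'(0)=1$.

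**Step 3. In this coordinate the Christoffel symbols cancel.**

On $B$, write $\nabla_uY=\nabla^0_uY+\Gamma(u,Y)$. Here $\nabla^0$ is ordinary differentiation in the coordinate $w$, and $\Gamma$ is the tensor whose components in this coordinate are the Christoffel symbols. Since $X$ is radial, $\nabla^0X=-I$, and so

$$
\nabla X=-I+\Gamma(\,\cdot\,,X)\quad\text{on }B.
$$

Differentiate this covariantly at $p$. Since $I$ is parallel, $X(p)=0$ and $(\nabla X)_p=-I$, the product rule gives

$$
(\nabla^2X)_p(u,v)=\Gamma(u,\nabla_vX)=-\Gamma(u,v). \tag{4}
$$

In the coordinate $w$, the map $f$ is the holomorphic function $F$, so $f_z=F'\,\partial_w$ near $0$. The Gauss formula therefore gives

$$
f_{zz}-\sigma(f_z,f_z)=\nabla_{f_z}f_z=F''\,\partial_w+\Gamma(f_z,f_z). \tag{5}
$$

Evaluate (5) at $z=0$, where $\partial_w=f_z(0)$, and add (4) with $u=v=f_z(0)$. The two $\Gamma$ terms cancel, leaving (2).

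Bieberbach's inequality gives $|F''(0)|\le4$. Since $X\in\mathfrak X$ was arbitrary, (1) follows. ∎

## 3. The case of equality

Identity (2) also settles the case of equality, which is not discussed in [4].

**Corollary.** *A field $X\in\mathfrak X$ attains the bound $4\|f_z(0)\|$ in (1) if and only if $F(z)=z/(1-\lambda z)^2$ with $|\lambda|=1$. On every pointed surface $(N,p)$ as in the theorem, some pair $(f,X)$ attains the bound. So the constant $4$ cannot be lowered on any such surface.*

*Proof.* The first assertion follows from (2) and the equality case of Bieberbach's inequality.

For the second, let $\kappa(z)=z/(1-z)^2$ be the Koebe function, which maps $D$ conformally onto $\mathbb C\setminus(-\infty,-\frac14]$. With $\phi$ as in Section 2, put $G=\phi$ if $\phi(N)=\mathbb C$, and $G=\kappa\circ\phi$ if $\phi(N)=D$. In both cases $G$ maps $N$ conformally onto a domain that is star-shaped about $G(p)=0$ and contains $\kappa(D)$.

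Let $X$ be the pull-back by $G$ of the radial field $\dot\zeta=-\zeta$, and let $f=G^{-1}\circ\kappa$. Then $X\in\mathfrak X$, and in Step 1 we have $h=-\kappa/\kappa'$. Hence $w=\kappa(z)$, and so $F=\kappa$. ∎
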